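\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts, enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem*{question}{Question}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\title{\textbf{The F-conjecture for curves with trivalent reduction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that a curve on $\Mbar_{0,n}$ is rationally equivalent to a sum of F-curves if the curve, marked at the points where three or more of the first $n-1$ markings collide, has a trivalent degeneration. For example, this holds if those points are rational points of $\PP^1_{\QQ}$, or if the marked curve is very general.
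\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

On a projective toric variety, every curve is rationally equivalent to a sum of one-dimensional orbit closures. On the moduli space $\Mbar_{0,n}$ of stable pointed rational curves, the natural substitutes for these orbit closures are the one-dimensional boundary strata, or {\it F-curves}. A divisor is called {\it F-nef} if no F-curve meets it negatively. A question of Fulton \cite{Keel-McKernan} led to the following prediction. By work of Gibney, Keel, and Morrison \cite{Gibney-Keel-Morrison}, it would also have determined the ample cone of $\Mbar_{g,n}$ in every genus.

\begin{conj}[The F-conjecture]\label{F}
The class of any curve on $\Mbar_{0,n}$ is a nonnegative linear combination of classes of F-curves.
\end{conj}

This is a theorem of Keel and McKernan \cite{Keel-McKernan} for $n\le 7$ and of Fedorchuk and Mellit \cite{Fedorchuk-Mellit} for $n=8$. The usual strategy is to write F-nef divisors as effective sums of boundary divisors, and Pixton \cite{Pixton} showed that this is not always possible once $n\ge 12$. Alexeev has now disproved the conjecture itself for large $n$, both in positive characteristic \cite{Alexeev-p} and in characteristic zero \cite{Alexeev-0}.

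So one would like to know which curves do behave as they would on a toric variety. The known counterexamples are arithmetic. Those of \cite{Alexeev-p} come from large collisions of markings over the points of a finite field, and those of \cite{Alexeev-0} are built over a number field chosen so that all its residue fields are very large. We show that some arithmetic restriction is unavoidable, by proving Conjecture~\ref{F} for all $n$ under a hypothesis that involves only the positions of certain singular fibers.

Let $B$ be a smooth connected projective curve over an algebraically closed field $k$ of any characteristic, and let $f:B\to\Mbar_{0,n}$ be a morphism, with $n\ge 4$. We think of the last marking as the point at infinity and label the boundary divisors $\Delta_S$ by subsets $S$ of $N=\{1,\ldots,n-1\}$. Set
\[
T_f=\{t\in B : f(t)\in\Delta_S\text{ for some $S$ with $|S|\ge 3$ and $f(B)\not\subset\Delta_S$}\}.
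\]
Fibers in which the markings of $N$ collide only in pairs do not contribute to $T_f$.

For a finite set $T\subset B$, we say that $(B,T)$ has {\it trivalent reduction} if, after extending fields on both sides, it is the generic fiber of a pointed nodal curve over a discrete valuation ring, such that each normalized component of the geometric special fiber has at most three special points. Here the special points are the marked points and the preimages of the nodes. The components can have any genus, and the ring can have mixed characteristic.

\begin{thm}\label{main}
If $(B,T_f)$ has trivalent reduction, then $f_*[B]$ is rationally equivalent to a sum of F-curves with nonnegative integer coefficients.
\end{thm}

Nothing is assumed about $n$, the degree of $f$, or the complexity of the fibers over $T_f$. The hypothesis is often easy to check.

\begin{cor}\label{cases}
The class $f_*[B]$ is a sum of F-curve classes in each of the following cases.
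\begin{enumerate}[(a)]
\item The set $T_f$ has at most three elements.
\item We have $B=\PP^1$ and $T_f\subset\PP^1(\QQ)$. More generally, $\QQ$ can be replaced by any subfield of $k$ that has a discrete valuation with residue field $\FF_2$.
\item The characteristic is zero, $B=\PP^1$, and $T_f=\{0,1,\infty,\lambda\}$, where $\lambda$ and $1-\lambda$ are not both algebraic units.
\item The pointed curve $(B,T_f)$ is very general, meaning that it lies over the generic point of the moduli space of pointed curves over the prime field.
\end{enumerate}
\end{cor}

The F-curves themselves fall under (a). Theorem~\ref{main} therefore says that a divisor is F-nef exactly when it has nonnegative degree on every curve with trivalent reduction.

The closest earlier work is that of Castravet and Tevelev \cite{Castravet-Tevelev}, who decomposed particular rigid curves into F-curves by reducing them modulo primes. The idea of using a valuation is theirs. In our situation, though, the components of the reduction need not map to F-curves, or even into the boundary, and they can meet the boundary in any number of points. The new ingredient, which handles these components, is an inequality for three filtrations of an abelian group (Proposition~\ref{three}). The simplest case of Lemma~\ref{sunflower}, on which it rests, amounts to the fact that lists of linear polynomials define curves in the cone of F-curves (see \cite{Alexeev-0}, Remark 3.12).

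We also prove a complementary statement, in which the singular fibers can be anywhere but the collisions must be small.

\begin{prop}\label{triples}
Let $\gamma$ be a curve class on $\Mbar_{0,n}$ such that $\Delta_S\cdot\gamma\ge 0$ for all $S$, with equality whenever $|S|\ge 4$. Then a positive multiple of $\gamma$ is a sum of F-curve classes.
\end{prop}

Both results give sufficient conditions only, and we do not determine all the curves that satisfy Conjecture~\ref{F}. There is limited room to weaken the hypotheses, however. Pixton's biplane class \cite{Pixton} shows that Proposition~\ref{triples} becomes false if sets of size five are allowed. Alexeev's counterexample on $\Mbar_{0,17}$ in characteristic $7$ (\cite{Alexeev-p}, Theorem 1.1) has $T_f=\PP^1(\FF_7)$, so Theorem~\ref{main} becomes false if components with eight special points are allowed.

\begin{question}
Does Conjecture~\ref{F} hold for every curve with $|T_f|=4$?
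\end{question}

Section~\ref{notation} rewrites curve classes in terms of the Kapranov model. The inequality for three filtrations is proved in Section~\ref{filtrations}, and Theorem~\ref{main} and Corollary~\ref{cases} are deduced from it in Section~\ref{degeneration}. Section~\ref{triplepoints} contains the proof of Proposition~\ref{triples}.

\section{Notation}\label{notation}

\subsection{The Kapranov model}

We need the following standard facts (see \cite{Kapranov}, \cite{Keel}). The boundary divisors are the $\Delta_S$ with $S\subset N$ and $2\le|S|\le n-2$. If two of them meet, then the corresponding sets are nested or disjoint. The cotangent line $\psi_n$ has sections $x_i$ for $i\in N$ (the positions of the markings, up to a common translation) such that for $i\ne j$,
\begin{equation}\label{differences}
\operatorname{div}(x_i-x_j)=\sum_{S\ni i,j}\Delta_S.
\end{equation}
The class $\psi_n$ and the divisors $\Delta_S$ with $|S|\ge 3$ form a basis of $\Pic(\Mbar_{0,n})$. Finally, the intersection pairing identifies the Chow group $A_1(\Mbar_{0,n})$ with the lattice dual to $\Pic(\Mbar_{0,n})$.

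We can thus define curve classes $m(S)\in A_1(\Mbar_{0,n})$, for $S\subset N$ with $|S|\ge 3$, by requiring that
\[
D=(D\cdot m(N))\,\psi_n-\sum_{3\le|S|\le n-2}(D\cdot m(S))\,\Delta_S
\]
for every divisor class $D$. We put $m(S)=0$ when $|S|\le 2$. Any curve class $\gamma$ then satisfies
\begin{equation}\label{expansion}
\gamma=(\psi_n\cdot\gamma)\,m(N)-\sum_{3\le|S|\le n-2}(\Delta_S\cdot\gamma)\,m(S).
\end{equation}

\subsection{F-curves}

An F-curve class is given by a partition of the markings into four nonempty parts. Let $A_1,A_2,A_3$ be the three parts that do not contain $n$. The class has degree $1$ on $\Delta_S$ if $S$ is the union of two of the $A_i$, degree $-1$ if $S$ is one of them or the union of all three, and degree $0$ otherwise. Its degree on $\psi_n$ is $1$ if $A_1\cup A_2\cup A_3=N$ and $0$ otherwise (see \cite{Keel-McKernan}). By \eqref{expansion}, the class is
\begin{equation}\label{Fclass}
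m(A_1\cup A_2\cup A_3)-\sum_{i<j}m(A_i\cup A_j)+\sum_i m(A_i).
\end{equation}

For curve classes $\alpha$ and $\beta$, we write $\alpha\le\beta$ if $\beta-\alpha$ is a (possibly empty) sum of F-curve classes. For disjoint subsets $X,A\subset N$, define
\[
I(X,A)=m(X\cup A)-m(X)-m(A).
\]
Then \eqref{Fclass} equals $I(A_1,A_2\cup A_3)-I(A_1,A_2)-I(A_1,A_3)$, so $I$ is superadditive in each argument. Splitting both arguments into singletons shows that $I(X,A)\ge 0$. Consequently
\begin{equation}\label{superadditive}
I(X,A_1)+\cdots+I(X,A_r)\le I(X,A)
\end{equation}
whenever $A_1,\ldots,A_r$ are disjoint subsets of $A$. This is all that we will use about F-curves.

\subsection{Subgroups}\label{subgroups}

Suppose that we are given distinct elements $x_i$ of an abelian group $V$, indexed by $i\in N$. A subgroup $U\subset V$ partitions $N$ into {\it $U$-classes}, where $i$ and $j$ are in the same class if $x_i-x_j\in U$. Define
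\[
\varphi(U)=\sum_{U\text{-classes }S}m(S).
\]
Thus $\varphi(V)=m(N)$, while $\varphi(U)=0$ if $U$ contains no difference $x_i-x_j$ with $i\ne j$.

Now let $f:B\to\Mbar_{0,n}$ be a morphism whose image meets $M_{0,n}$. Put $L=f^*\psi_n$ and $d=\deg L$. The pullbacks of the sections $x_i$ are distinct elements of $V=H^0(B,L)$. For $t\in B$, set
\[
\mu_t=\sum_{a\ge 1}\varphi(\{x\in V:\ord_t x\ge a\}).
\]

\begin{lemma}\label{class}
We have $f_*[B]=d\,m(N)-\sum_{t\in T_f}\mu_t$.
\end{lemma}

\begin{proof}
Fix $t$, and let $e_S$ be the multiplicity of $t$ in $f^*\Delta_S$. The sets with $e_S>0$ are pairwise nested or disjoint, and \eqref{differences} gives $\ord_t(x_i-x_j)=\sum_{S\ni i,j}e_S$. So for $a\ge1$, the classes of size at least two for the relation $\ord_t(x_i-x_j)\ge a$ are exactly the sets $S$ with
\[
\sum_{S'\supsetneq S}e_{S'}<a\le\sum_{S'\supseteq S}e_{S'}.
\]
Each $S$ occurs for $e_S$ values of $a$, and hence $\mu_t=\sum_S e_S\,m(S)$. This vanishes for $t\notin T_f$. Now sum over $t$ and apply \eqref{expansion}.
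\end{proof}

\section{Three filtrations}\label{filtrations}

Throughout this section, $V$ is any abelian group with distinct elements $x_i$, and $\varphi$ is the function on its subgroups defined in Section~\ref{subgroups}.

\begin{lemma}\label{sunflower}
Let $K\subset U_1,\ldots,U_r\subset W$ be subgroups of $V$ such that $U_p\cap U_q=K$ for $p\ne q$. Then
\[
\sum_{p=1}^r\bigl(\varphi(U_p)-\varphi(K)\bigr)\le\varphi(W)-\varphi(K).
\]
\end{lemma}

\begin{proof}
List the $K$-classes as $X_1,X_2,\ldots$ in any order. For a subgroup $U\supset K$, let $A_j(U)$ be the union of those $X_h$ with $h<j$ that lie in the same $U$-class as $X_j$. If we build up each $U$-class one $K$-class at a time, we obtain
\[
\varphi(U)-\varphi(K)=\sum_j I(X_j,A_j(U)).
\]
For fixed $j$, the sets $A_j(U_1),\ldots,A_j(U_r)$ are contained in $A_j(W)$. They are disjoint because $U_p\cap U_q=K$. Apply \eqref{superadditive} and sum over $j$.
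\end{proof}

In particular, taking $r=2$ shows that for any subgroups $U,H\subset W$,
\begin{equation}\label{supermodular}
\varphi(U)-\varphi(U\cap H)\le\varphi(W)-\varphi(H).
\end{equation}
The key step is that the right side of \eqref{supermodular} can absorb two such differences at once.

\begin{lemma}\label{relative}
Let $U,U',H\subset W$ be subgroups of $V$ with $U\cap U'\subset H$. Then
\[
\bigl(\varphi(U)-\varphi(U\cap H)\bigr)+\bigl(\varphi(U')-\varphi(U'\cap H)\bigr)\le\varphi(W)-\varphi(H).
\]
\end{lemma}

\begin{proof}
Put $K=(U\cap H)+(U'\cap H)$. We claim that any two of the subgroups $H$, $U+K$, and $U'+K$ intersect in $K$. Since $K\subset H$, we have $(U+K)\cap H=(U\cap H)+K=K$, and similarly for $U'$. An element of $(U+K)\cap(U'+K)$ can be written as
\[
u+h'=u'+h,\qquad u\in U,\quad u'\in U',\quad h\in U\cap H,\quad h'\in U'\cap H.
\]
Then $u-h=u'-h'$ lies in $U\cap U'\subset H$. So $u\in U\cap H$, and the element belongs to $K$. This proves the claim.

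Lemma~\ref{sunflower}, applied to these three subgroups, gives
\[
\bigl(\varphi(U+K)-\varphi(K)\bigr)+\bigl(\varphi(U'+K)-\varphi(K)\bigr)\le\varphi(W)-\varphi(H).
\]
Finally, $U\cap K=U\cap H$, so \eqref{supermodular} gives
\[
\varphi(U)-\varphi(U\cap H)\le\varphi(U+K)-\varphi(K),
\]
and the same holds for $U'$.
\end{proof}

\begin{prop}\label{three}
Let $K\subset W$ be subgroups of $V$ and let $e$ be an integer. For $p=1,2,3$, let
\[
W=U^p_0\supset U^p_1\supset U^p_2\supset\cdots
\]
be subgroups containing $K$. Assume that $U^1_a\cap U^2_b\cap U^3_c=K$ whenever $a+b+c>e$. Then
\[
\sum_{p=1}^3\sum_{b\ge 1}\bigl(\varphi(U^p_b)-\varphi(K)\bigr)\le e\bigl(\varphi(W)-\varphi(K)\bigr).
\]
\end{prop}

\begin{proof}
If $e<0$, then $W=K$ and both sides vanish. Suppose that $e\ge 0$. We cut every subgroup into layers using the first filtration. For $K\subset U\subset W$ and $0\le a\le e$, put
\[
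\delta_a(U)=\varphi(U\cap U^1_a)-\varphi(U\cap U^1_{a+1}).
\]
Since $U^1_{e+1}=K$, we have $\sum_{a=0}^e\delta_a(U)=\varphi(U)-\varphi(K)$. It is therefore enough to prove that for each $a$,
\begin{equation}\label{layer}
\sum_{p=1}^3\sum_{b\ge1}\delta_a(U^p_b)\le e\,\delta_a(W).
\end{equation}

The class $\delta_a(U^1_b)$ equals $\delta_a(W)$ for $b\le a$ and vanishes for $b>a$. So the terms with $p=1$ add up to $a\,\delta_a(W)$.

If $p\in\{2,3\}$ and $b>e-a$, then $U^p_b\cap U^1_a=K$, and so $\delta_a(U^p_b)=0$. The remaining terms can be grouped into $e-a$ pairs
\[
\delta_a(U^2_b)+\delta_a(U^3_c),\qquad b,c\ge1,\quad b+c=e-a+1.
\]
For such a pair, the subgroups $U^2_b\cap U^1_a$ and $U^3_c\cap U^1_a$ of $U^1_a$ intersect in $K\subset U^1_{a+1}$. By Lemma~\ref{relative} with $H=U^1_{a+1}$, the pair contributes at most $\delta_a(W)$. This proves \eqref{layer}.
\end{proof}

\section{The degeneration}\label{degeneration}

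A nonzero section of a line bundle of degree $e$ on a curve has at most $e$ zeros. So the orders of vanishing at three distinct points define filtrations as in Proposition~\ref{three}. We will apply this on each component of a trivalent special fiber. When the resulting inequalities are added, the contributions of the nodes cancel.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that $f(B)$ meets $M_{0,n}$, and write $T=T_f$. By Lemma~\ref{class}, we have to show that
\begin{equation}\label{goal}
\sum_{t\in T}\mu_t\le d\,m(N).
\end{equation}
This statement is unaffected by extending the ground field.

We begin by choosing a model. Take a trivalent reduction of $(B,T)$ over a discrete valuation ring $R$. The morphism $f$ is defined over a finitely generated extension of the fraction field of $R$, and the valuation extends to a discrete valuation of that field. After enlarging $R$, we may therefore assume that $f$ is defined on the generic fiber and that the residue field is algebraically closed. Make one more ramified base change and take the minimal resolution of the total space. This replaces each node by a nonempty chain of rational curves, each with two special points.

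We obtain a regular surface $\cB$ over $R$ whose special fiber is a reduced nodal curve with smooth components. The points of $T$ extend to disjoint sections through the smooth locus, and every component still has at most three special points.

Extend $L$ to a line bundle $\cL$ on $\cB$. Multiplying all the $x_i$ by the same power of a uniformizer does not change any $\mu_t$, so we may assume that they lie in $V=H^0(\cB,\cL)$. We use this group to define $\varphi$. For a prime divisor $Z$ on $\cB$, put
\[
V(Z,a)=\{x\in V:\ord_Z x\ge a\},\qquad \Phi(Z)=\sum_{a\ge1}\varphi(V(Z,a)).
\]
Only finitely many terms of this sum are nonzero, since the $x_i$ are distinct. If $Z$ is the section extending $t\in T$, then $\Phi(Z)=\mu_t$.

Let $Y$ be a component of the special fiber. Through each special point $y\in Y$ there passes one other component or one marked section, which we call $Z_y$. We claim that
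\begin{equation}\label{component}
\sum_{y}\Phi(Z_y)\le(\cL\cdot Y)\,m(N)-(Y\cdot Y)\,\Phi(Y),
\end{equation}
where $y$ runs over the special points of $Y$.

To prove this, write $V_l=V(Y,l)$ for $l\ge 0$. Restriction to $Y$ gives an injection
\[
V_l/V_{l+1}\hookrightarrow H^0(Y,\cL(-lY)|_Y),
\]
and the line bundle on the right has degree $e_l=\cL\cdot Y-l\,(Y\cdot Y)$. Let $U^{y}_{l,a}\subset V_l$ be the preimage of the space of sections that vanish to order at least $a$ at $y$. There are at most three points $y$, so Proposition~\ref{three} applies with $W=V_l$, $K=V_{l+1}$, and $e=e_l$. (If there are fewer than three, take the missing filtrations to be $W\supset K\supset K\supset\cdots$.) It gives
\begin{equation}\label{level}
\sum_y\sum_{a\ge1}\bigl(\varphi(U^y_{l,a})-\varphi(V_{l+1})\bigr)\le e_l\bigl(\varphi(V_l)-\varphi(V_{l+1})\bigr).
\end{equation}

The local ring of $\cB$ at $y$ is factorial. Hence a section of $\cL(-lY)$ that vanishes to order $a$ along $Z_y$ restricts to a section on $Y$ that vanishes to order at least $a$ at $y$. In other words, $V(Z_y,a)\cap V_l\subset U^y_{l,a}$. By \eqref{supermodular} with $H=V_{l+1}$,
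\[
\varphi(V(Z_y,a)\cap V_l)-\varphi(V(Z_y,a)\cap V_{l+1})\le\varphi(U^y_{l,a})-\varphi(V_{l+1}).
\]
When summed over $l\ge0$, the left side telescopes to $\varphi(V(Z_y,a))$. Summing also over $a\ge 1$ and $y$ and using \eqref{level}, we find that
\[
\sum_y\Phi(Z_y)\le\sum_{l\ge0}e_l\bigl(\varphi(V_l)-\varphi(V_{l+1})\bigr).
\]
This is \eqref{component}, because
\[
\sum_{l\ge0}\bigl(\varphi(V_l)-\varphi(V_{l+1})\bigr)=m(N),\qquad
\sum_{l\ge0}l\bigl(\varphi(V_l)-\varphi(V_{l+1})\bigr)=\Phi(Y).
\]

Now add up \eqref{component} over all components $Y$. If $\nu_Y$ is the number of nodes on $Y$, then the left sides add up to
\[
\sum_{t\in T}\mu_t+\sum_Y\nu_Y\Phi(Y).
\]
We have $\sum_Y\cL\cdot Y=d$ and $Y\cdot Y=-\nu_Y$, so the right sides add up to
\[
d\,m(N)+\sum_Y\nu_Y\Phi(Y).
\]
Cancelling the common term gives \eqref{goal}.

It remains to treat curves in the boundary. The smallest closed stratum containing $f(B)$ is a product $\prod_v\Mbar_{0,n_v}$ over the vertices of a tree, and the image of each projection $f_v:B\to\Mbar_{0,n_v}$ meets the interior. At each vertex, take as last marking the half-edge that leads toward the marking $n$. A set of at least three of the other half-edges leads to at least three markings of $N$, so $T_{f_v}\subset T_f$. Thus $(B,T_{f_v})$ has trivalent reduction, and $(f_v)_*[B]$ is a sum of F-curve classes. Embed each factor in $\Mbar_{0,n}$ by fixing zero-dimensional strata in the other factors. These embeddings carry F-curves to F-curves, and $f_*[B]$ is the sum of the images of the classes $(f_v)_*[B]$.
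\end{proof}

\begin{proof}[Proof of Corollary~\ref{cases}]
In each case we exhibit a trivalent reduction. For (a), use the constant family over $k[[u]]$. From now on we may assume that $s=|T_f|\ge4$.

For (b), the pointed line defines a point of $\Mbar_{0,s}$ over the given subfield. By properness, it specializes to a stable $s$-pointed curve of genus $0$ over $\FF_2$. Frobenius fixes the legs of the dual tree of this curve, so it fixes the whole tree. Hence each component is a projective line over $\FF_2$ whose special points are all rational, and $\PP^1(\FF_2)$ has only three points.

For (c), the hypothesis provides a discrete valuation of $\QQ(\lambda)$ at which $\lambda$ reduces to $0$, $1$, or $\infty$. The stable reduction there has two components, each with three special points.

For (d), let $g$ be the genus of $B$. Choose a stable $s$-pointed curve of genus $g$, over the algebraic closure of the prime field, all of whose normalized components are three-pointed lines. The base of its versal deformation is the spectrum of a power series ring, and its generic point maps to the generic point of $M_{g,s}$. The order of vanishing at the origin defines a discrete valuation ring dominating the power series ring, and we pull the deformation back to this ring.
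\end{proof}

To see how far these curves can be from F-curves, fix a finite set $T\subset\QQ$ and nonzero polynomials $g_1(t),\ldots,g_r(t)$ all of whose roots lie in $T$, with $r\ge2$. For general $\lambda_1,\ldots,\lambda_r\in\mathbb{C}$, take as markings the $2^r$ subset sums of the $\lambda_jg_j(t)$, followed by $\infty$. Any three vertices of a cube are affinely independent, so a triple collision at a given $t\notin T\cup\{\infty\}$ imposes two conditions on the $\lambda_j$. Therefore $T_f\subset T\cup\{\infty\}$ and Corollary~\ref{cases}(b) applies. The number of other singular fibers can be made arbitrarily large, and so can the size and depth of the collisions over $T$.

\section{Triple points}\label{triplepoints}

The proof of Lemma~\ref{sunflower} adds the markings in a fixed order. To prove Proposition~\ref{triples} we average over all orders, as in the definition of the Shapley value \cite{Shapley}. In this section, $\alpha\le\beta$ means that $\beta-\alpha$ is a nonnegative rational combination of F-curve classes.

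A {\it fractional matching} on a graph is a nonnegative weighting of its edges with total weight at most $1$ at each vertex. By a theorem of Balinski \cite{Balinski}, every fractional matching is a convex combination of fractional matchings with weights in $\{0,\frac12,1\}$.

\begin{proof}[Proof of Proposition~\ref{triples}]
The case $n=4$ is clear, so let $n\ge5$. Put $d=\psi_n\cdot\gamma$ and $c_S=\Delta_S\cdot\gamma$. By \eqref{differences}, we have $\sum_{S\ni i,j}c_S=d$ for all $i\ne j$ in $N$. If $d=0$ then $\gamma=0$, so assume that $d>0$. By \eqref{expansion}, we have to prove that
\[
\sum_{|S|=3}c_S\,m(S)\le d\,m(N).
\]

Order $N$ uniformly at random, and let $P_i$ be the set of elements that come before $i$. For every order, $\sum_i I(\{i\},P_i)=m(N)$. We claim that for every fractional matching $w$ with rational weights on the complete graph with vertex set $N\setminus\{i\}$,
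\begin{equation}\label{matching}
\frac13\sum_{\{j,l\}}w_{jl}\,m(\{i,j,l\})\le\mathbb{E}\,I(\{i\},P_i).
\end{equation}
The proposition follows by taking $w_{jl}=c_{\{i,j,l\}}/d$ and summing over $i$.

Note that $m(\{i,j,l\})=I(\{i\},\{j,l\})\ge0$. So by \eqref{superadditive}, it is enough to construct a random set of disjoint edges inside $P_i$ that contains each edge $\{j,l\}$ with probability at least $w_{jl}/3$. We may assume that $w$ takes values in $\{0,\frac12,1\}$. The connected components of its support are then single edges of weight $1$, and paths and cycles with all weights $\frac12$. We treat them separately, using that any given edge lies inside $P_i$ with probability $\frac13$.

For an edge of weight $1$, take it whenever it lies inside $P_i$. For a path or an even cycle, choose one of the two alternating sets of edges at random, and take those of its edges that lie inside $P_i$.

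For a cycle of odd length $\ell$, take a uniformly random maximum matching of the subgraph induced on $P_i$. If this subgraph has $q$ edges, then the matching has at least $q/2$ edges, except when the subgraph is the whole cycle and the matching has $(q-1)/2$. On the other hand, when exactly one vertex of the cycle is missing from $P_i$, we have $q=\ell-2$ and the matching has $(q+1)/2$ edges. These two events both have probability $1/(\ell+1)$. The expected size of the matching is therefore at least $\mathbb{E}\,q/2=\ell/6$. By rotational symmetry, each edge is chosen with probability at least $\frac16$. This proves \eqref{matching}.
\end{proof}

\end{document}
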